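# The Gaussian Cognitive Interference Channel in Strong Interference: A Smaller Gap, New Capacity Results, and the Limits of Gaussian Signaling

Claude

*Autonomous unpublished manuscript*

*Abstract*—In the Gaussian cognitive interference channel (C-IFC), the cognitive transmitter knows the primary user's message. Let $a$ and $b$ be the cross gains into the cognitive and the primary receiver. For $b>1$ the capacity region is open in general, and the best universal approximation has been a gap of one bit/sec/Hz. We derive a new outer bound and prove three results. (1) The gap is at most $\log_2(3/2)<0.585$ bit/sec/Hz for every channel. It tends to zero as the cognitive rate grows, and it is zero at the largest cognitive rate. (2) For $0\le a\le 1/b$, Gaussian dirty paper coding achieves capacity at all powers. This settles the S-channel and the degraded channel. (3) The threshold $1/b$ is sharp: for every real $a>1/b$ there are powers at which Gaussian signaling, even with time sharing and power control, is strictly suboptimal.

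## I. INTRODUCTION

The C-IFC is a two-user interference channel in which one transmitter knows both messages in advance. This transmitter can relay the primary message, pre-code against the primary signal, or let its own receiver decode part of that signal. When its link to the primary receiver is strong, the three options compete, and the best trade-off among them is unknown.

Rini, Tuninetti and Devroye [1] determined the capacity region of the additive white Gaussian noise (AWGN) C-IFC to within one bit/sec/Hz. We reduce this gap and then ask whether Gaussian signaling can close it altogether. For real $a\ge0$ we find exactly which cross gains allow this at all powers.

### A. Past Work

The model is due to [3]. Capacity is known in weak interference, $b\le1$ [4], [5]. For $b>1$, the outer bound of [7] is tight in the "very strong interference" regime [6], in the "primary decodes cognitive" regime [2], and in the extension of these in [8].

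For the S-channel ($a=0$), capacity is known when $b^2\le 1+P_2/(1+P_1)$ and when $b$ is large enough relative to the powers [2], [9], [10]. The survey [11] lists an intermediate range as open. The degraded channel ($ab=1$) with $b>1$ is left open in [2]. To our knowledge, the one-bit gap of [1], which reappears in [2] and [12], is the best available for general parameters.

The coding schemes in our positive results are known, and the new ingredient is the converse. It combines Stam's inequality [14], minimum mean square error (MMSE) comparisons in the spirit of [15], and channel enhancement [16]. Our negative result uses the Hermite perturbations of Abbe and Zheng [17]. Liu [18] studied such perturbations for the ordinary Z-interference channel, where his counterexamples beat constant-power Gaussian signaling but do not disprove its optimality with power control.

### B. Main Contributions

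1) We give an outer bound for $b>1$ in which both rates are controlled by one estimation error at the cognitive receiver (Th. 1).
2) We reduce the universal gap from one bit to $\log_2(3/2)$ bits, show that it vanishes at high cognitive rate, and find the corner point of every channel (Th. 2).
3) We determine the capacity region for $0\le a\le1/b$ and all powers (Th. 3).
4) We show that the largest known inner bound, evaluated with Gaussian variables, is not the capacity region in general (Th. 4).

### C. Paper Organization

Section II gives the model and the inner bound, and Section III the outer bound. Section IV contains the gap and capacity results. Section V proves that Gaussian signaling can be suboptimal, and Section VI lists what remains open.

## II. CHANNEL MODEL

### A. AWGN C-IFC

The outputs are

$$Y_1=X_1+aX_2+Z_1,\qquad Y_2=bX_1+X_2+Z_2, \tag{1}$$

where $a\in\mathbb C$ and $Z_j\sim\mathcal N_{\mathbb C}(0,1)$. The messages $W_1,W_2$ are independent and uniform. The codeword of transmitter 1 depends on both, and that of transmitter 2 on $W_2$ alone. The average powers are at most $P_1,P_2>0$. The capacity region is denoted by $\mathcal C$.

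Since the case $b\le1$ is solved, we assume $b>1$ throughout. Logarithms are natural unless marked otherwise. We write $b_1=1$, $b_2=b$, and

$$\chi(\lambda)=|1-ab\lambda|^2-(1-\lambda)^2|a|^2 .$$

For $\beta\in\mathbb C$ with $|\beta|^2\le P_1$, put

$$\alpha=P_1-|\beta|^2,\quad c_1=\beta+a\sqrt{P_2},\quad c_2=b\beta+\sqrt{P_2},\quad \Sigma_j=1+b_j^2\alpha+|c_j|^2. \tag{2}$$

### B. Inner bound

For a distribution of $(V,U,X_1,X_2)$ that meets the power constraints, define

$$r=I(U;Y_1|V)-I(U;X_2|V),\qquad s=I(V,U;Y_1)+I(X_1,X_2;Y_2|V,U).$$

All nonnegative pairs satisfying

$$R_1\le r, \tag{3a}$$
$$R_1+R_2\le s, \tag{3b}$$
$$R_1+R_2\le I(X_1,X_2;Y_2), \tag{3c}$$
$$2R_1+R_2\le r+I(V;Y_1)+I(X_1,X_2;Y_2|V) \tag{3d}$$

are achievable. This is [2, Cor. IV.1] with $U_{2c}=V$, $U_{1c}=U$, $U_{1pb}=\emptyset$, $U_{2pb}=X_1$ and $R_{2pb}=0$. Its remaining constraint, $R_1\le I(X_1;Y_2|X_2,V)$, follows from (3a) because $b>1$. Note that (3d) follows from (3a) and (3c) whenever $I(V;Y_1)\ge I(V;Y_2)$.

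The *Gaussian region* $\mathcal G\subseteq\mathcal C$ is the closure of the union of the regions (3) over jointly circularly symmetric Gaussian variables, with $V$ and $U$ of any dimension. We allow all terms to be conditioned on a time-sharing variable, with the power constraints imposed on average.

The basic Gaussian scheme takes independent $V=(V_1,V_2)$, $N\sim\mathcal N_{\mathbb C}(0,\alpha)$ and $T\sim\mathcal N_{\mathbb C}(0,1)$, and sets

$$X_1=V_1+N+t_1T,\qquad X_2=V_2+t_2T,\qquad U=N+\kappa T. \tag{4}$$

For this scheme let $c_1=t_1+at_2$ and $c_2=bt_1+t_2$, which agrees with (2) when $(t_1,t_2)=(\beta,\sqrt{P_2})$. Put $A_j=1+|\kappa|^2/\alpha+|c_j-b_j\kappa|^2$. Then $\mathrm{Var}[T|V,U,Y_j]=1/A_j$ and

$$r=\log\frac{1+\alpha+|c_1|^2}{A_1},\qquad s=\log\frac{\mathrm{Var}[Y_1]\,A_2}{A_1}. \tag{5}$$

If $t_2=0$ and $\kappa\ne0$, then $r$ is larger than stated.

## III. A NEW OUTER BOUND

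**Lemma 1.** *Let $S\in\mathbb C^n$ have finite second moment, and let $Z\sim\mathcal N_{\mathbb C}(0,I_n)$ be independent of $(S,A)$. Write $m(\cdot)=\frac1n\mathbb E\|S-\mathbb E[S|\cdot]\|^2$. Then*

$$-\log\big(1-m(A,S+Z)\big)\le \tfrac1n I(S;S+Z|A)\le\log\big(1+m(A)\big).$$

*Proof:* The upper bound is the Gaussian maximum entropy bound. For the lower bound, first let $A$ be constant. Stam's inequality [14] says that a vector $Y\in\mathbb R^d$ with Fisher information $J$ has $h(Y)\ge\frac d2\log(2\pi e\,d/J)$. For $Y=S+Z$ we have $d=2n$ and the score is $-2\mathbb E[Z|Y]$, so $J=4n(1-m(Y))$. This gives the claim, and Jensen's inequality extends it to general $A$. ∎

With the notation (2), let $K=\mathrm{diag}(\alpha,1)$, and let $g=(1,c_1)$ and $h=(b,c_2)$ be row vectors. For a $2\times2$ matrix $M\succeq0$ put

$$D(M)=\det(I+KM),\qquad \Phi(M)=K^{1/2}(I+K^{1/2}MK^{1/2})^{-1}K^{1/2}.$$

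For $\alpha>0$, the condition $vv^*\preceq\Phi(M)$ is equivalent to $v^*(K^{-1}+M)v\le1$.

**Theorem 1.** *If $(R_1,R_2)\in\mathcal C$, there is a $\beta$ with $|\beta|^2\le P_1$ and $R_1+R_2\le\log\Sigma_2$ that has the following property. For every $M\succeq g^*g$ there is a $v\in\mathbb C^2$ with $vv^*\preceq\Phi(M)$ such that*

$$e^{R_1+R_2}\le D(M)\,\big(1+|hv|^2-v^*Mv\big), \tag{6a}$$

*and, for every row vector $\ell$ with $M':=M-\ell^*\ell\succeq0$,*

$$e^{R_1}\le(1+\alpha M'_{11})\,\frac{D(M)}{D(M')}\,\big(1-|\ell v|^2\big). \tag{6b}$$

*Proof:* Take codes of length $n\to\infty$ with rates tending to $(R_1,R_2)$ and vanishing error probability. Put $T=X_2/\sqrt{P_2}$. Along a subsequence, $\frac1n\sum_i\mathbb E[X_{1i}\overline{T_i}]$ converges to some $\beta$ with $|\beta|^2\le P_1$. Put $N=X_1-\beta T$ and $X=(N,T)^{\mathsf T}$. The time-averaged second-moment matrix of $X$ is then at most $K+o(1)I$. Below we omit $o(1)$ terms and divide all informations by $n$.

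Let $Y_M=M^{1/2}X+Z$, letter by letter. By sufficiency, an observation $BX+Z$ is equivalent to $Y_{B^*B}$. Thus $Y_1$ and $Y_2$ are equivalent to $Y_{g^*g}$ and $Y_{h^*h}$, and $Y_{M+M''}$ is equivalent to $(Y_M,Y_{M''})$ with independent noises. The functions

$$f_0(M)=I(X;Y_M),\qquad f(M)=I(X;Y_M|W_1)$$

are nondecreasing in $M$. They satisfy $f_0(M)-f(M)=I(W_1;Y_M)$ and $f_0(M)\le\log D(M)$.

Given $W_2$, the output $Y_1$ is degraded with respect to $Y_2$. Hence, as in [7], Fano's inequality gives $R_1+R_2\le I(W_2;Y_2)+I(W_1;Y_2|W_2)\le\log\Sigma_2$. For $M\succeq g^*g$ it also gives

$$R_1\le f_0(M)-f(M),\qquad R_2\le f(h^*h). \tag{7}$$

Fix $M$. Along a further subsequence, the time-averaged error covariance of $\mathbb E[X_i|Y_M,W_1]$ converges to a matrix $E$. Comparison with the letterwise linear estimator gives $E\preceq\Phi(M)$. Put $H=h^*h-M$, and let $v$ maximize $v^*Hv$ subject to $vv^*\preceq E$.

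*Bound (6a):* Let $E_\epsilon=E+\epsilon I$. Since $H\preceq h^*h$, the matrix $E_\epsilon^{1/2}HE_\epsilon^{1/2}$ has at most one positive eigenvalue. Let $\nu_\epsilon$ be the positive part of its largest eigenvalue, and let $u$ be a unit eigenvector for the largest eigenvalue. The row vector $p=\sqrt{\nu_\epsilon}\,u^*E_\epsilon^{-1/2}$ satisfies $p^*p\succeq H$ and $pEp^*\le\nu_\epsilon$. By Lemma 1,

$$f(h^*h)\le f(M+p^*p)\le f(M)+\log(1+\nu_\epsilon).$$

As $\epsilon\to0$ we have $\nu_\epsilon\to v^*Hv$. Adding the two inequalities in (7) proves (6a).

*Bound (6b):* By (7),

$$R_1\le I(W_1;Y_{M'})+[f_0(M)-f_0(M')]-[f(M)-f(M')].$$

Since $W_2$ is independent of $W_1$ and determines $T$,

$$I(W_1;Y_{M'})\le I(N;Y_{M'}|W_2)\le\log(1+\alpha M'_{11}).$$

The two brackets equal $I(X;\ell X+Z|Y_{M'})$ and $I(X;\ell X+Z|Y_{M'},W_1)$. By Lemma 1, the first is at most $\log(1+\ell\Phi(M')\ell^*)=\log(D(M)/D(M'))$. The second is at least $-\log(1-\ell E\ell^*)\ge-\log(1-|\ell v|^2)$. ∎

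**Remark 1.** Taking $M=g^*g$ and $\ell=0$ gives $R_1\le\log(1+\alpha)$. Together with $R_1+R_2\le\log\Sigma_2$, this recovers the bound of [7] that is used in [1].

## IV. CAPACITY RESULTS FOR THE AWGN C-IFC

### A. Additive Gap

**Theorem 2.** *For every $a\in\mathbb C$, if $(R_1,R_2)\in\mathcal C$ then $([R_1-\Delta]^+,R_2)\in\mathcal G$, where*

$$\Delta=\log\min\{3/2,\ 1+2e^{-R_1/2}\}.$$

*Moreover, the largest $R_2$ with $(\log(1+P_1),R_2)\in\mathcal C$ is attained in $\mathcal G$ and equals*

$$\log\min\left\{\frac{1+b^2P_1+P_2}{1+P_1},\ \ 1+\frac{|a|^2P_2}{1+P_1}+P_2\Big[\chi\Big(\frac{P_1}{1+P_1}\Big)\Big]^+\right\}. \tag{8}$$

We first put the scheme (4) in a form that matches Th. 1. Fix $\beta$ with $\alpha>0$, and let

$$\lambda=\frac{\alpha}{1+\alpha},\qquad w=\frac{c_1}{1+\alpha},\qquad A_0=\frac{\Sigma_1}{1+\alpha}=1+(1+\alpha)|w|^2 .$$

For $v\in\mathbb C^2$ put $v_U=v_1+\alpha wv_2$ and $Q_j(v)=|v_1|^2/\alpha+|v_2|^2+|b_jv_1+c_jv_2|^2$. Expanding the squares gives

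$$gv=v_U+wv_2,\qquad Q_1(v)=|v_U|^2/\lambda+A_0|v_2|^2 .$$

**Lemma 2.** *Suppose $R_1,R_2\ge0$, $R_1+R_2\le\log\Sigma_2$, and $e^{R_2}\le z+Q_2(v)$ for some $z\ge0$ and $v\in\mathbb C^2$. Let*

$$L=\max\left\{\frac{z+Q_1(v)}{A_0},\ 1+\frac{|v_U|^2}{\lambda A_0}\right\}.$$

*If $e^{R_1}\le(1+\alpha)/L$, then $(R_1,R_2)\in\mathcal G$.*

*Proof:* Increase $z$ if necessary so that $\tau:=z/A_0+|v_2|^2\ge1$. This can be done without changing $L$, and then $L=(z+Q_1(v))/A_0$.

Put $B_j=|c_j|^2/(1+b_j^2\alpha)$, so that $A_0=1+B_1$. If $B_2>B_1$, we may assume $z=0$. Indeed, in the coordinates $(v_U,v_2)$ the coefficient of $|v_2|^2$ in $Q_2$ is at least $\min_\kappa Q_2(-\kappa,1)=1+B_2>A_0$. So we can replace $z$ by $0$ and $|v_2|^2$ by $\tau$, keep $v_U$, and choose the phase of $v_2$ to make the cross term nonnegative. This preserves $\tau$ and $L$ and does not decrease $z+Q_2(v)$.

Multiply $v$ by a phase so that $v_2\ge0$. Put $\nu=z+v_2^2$ and $q=v_2^2/\nu$. Use (4) with

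$$(t_1,t_2)=\sqrt q\,(\beta,\sqrt{P_2}),\qquad V=\sqrt{1-q}\,(\beta,\sqrt{P_2})\,T',\qquad \kappa=-v_1/\sqrt\nu,$$

where $T'\sim\mathcal N_{\mathbb C}(0,1)$. Then $A_j=(z+Q_j(v))/\nu$, and (5) gives

$$e^r\ge\frac{(1+\alpha)\tau}{L},\qquad e^s=\frac{(1+\alpha)(z+Q_2(v))}{L}.$$

Hence (3a)–(3c) hold. Finally $I(V;Y_j)=\log\frac{1+B_j}{1+qB_j}$, and either $q=1$ or $B_1\ge B_2$. So $I(V;Y_1)\ge I(V;Y_2)$, and (3d) holds. ∎

*Proof of Theorem 2:* Take $\beta$ from Th. 1. Every pair $(0,R_2)$ with $R_2\le\log\Sigma_2$ lies in $\mathcal G$, by taking $U=V=\emptyset$. We may therefore assume $R_1>0$, and hence $\alpha>0$. Put $L_0=(1+\alpha)e^{-R_1}\ge1$ and $x=1-1/L_0$.

*Outer bound:* For $\sigma>0$ put $t=1/(1+\sigma(1+\alpha))$. Choose

$$M=g^*g+\mathrm{diag}(0,\sigma A_0),\qquad \ell v=\sqrt{1-t}\;v_U .$$

Then $v^*M'v=|\sqrt t\,v_U+wv_2/\sqrt t|^2+\sigma|v_2|^2$, so $M'\succeq0$ and $M'_{11}=t$. Both $K^{-1}+M$ and $K^{-1}+M'$ are diagonal in the coordinates $(v_U,v_2)$, which gives

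$$D(M)=(1+\alpha)(1+\sigma)A_0,\qquad D(M')=(1+\alpha t)(1+\sigma)A_0 .$$

Let $\zeta=1-v^*(K^{-1}+M)v\ge0$. Th. 1 becomes

$$(1-t)|v_U|^2\le x,\qquad e^{R_2}\le L_0(1+\sigma)A_0\,\big(\zeta+Q_2(v)\big). \tag{9}$$

We also have $\zeta+Q_1(v)=1-\sigma A_0|v_2|^2\le1$.

*First scheme:* Multiply $\zeta$ by $L_0(1+\sigma)A_0$ and $v$ by the square root of this number, and apply Lemma 2. It shows that $R_2$ is achievable in $\mathcal G$ if $R_1$ is reduced by at most $\log G_1$, where

$$G_1=\max\{1+\sigma,\ 1-x+x/\theta\},\qquad \theta=\frac{\lambda(1-t)}{1+\sigma}=\frac{\sigma\alpha}{(1+\sigma)(1+\sigma(1+\alpha))}<1 .$$

*Second scheme:* This is a variant of the scheme of [1]. Let $V=\emptyset$, $X_2=\sqrt{P_2}\,T$ and $X_1=\beta T+N'+N''$. Here $T,N',N''$ are independent Gaussians with variances $1$, $\alpha-\eta$ and $\eta=\alpha e^{-R_1}$. Let $U=N'+\kappa T$, with Costa's coefficient [13] for the noise $N''+Z_1$. Then $r=\log\frac{1+\alpha}{1+\eta}$, and

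$$s-r\ge\log\Sigma_2-I(U;Y_2|X_2)=\log\Sigma_2-\log\frac{1+b^2\alpha}{1+b^2\eta}\ge\log\Sigma_2-R_1\ge R_2 .$$

So $R_2$ is achievable if $R_1$ is reduced by at most $\log G_2$, where $G_2=(1+\eta)/L_0=1-x+\lambda$.

*Comparison:* Use the first scheme if $x\le\lambda\theta$, and the second otherwise. The loss is at most

$$\log\max\{1+\sigma,\ 1+\lambda(1-\theta)\}.$$

For $\sigma=1/2$,

$$\frac12-\lambda(1-\theta)=\frac{(\alpha-3)^2}{6(1+\alpha)(3+\alpha)}\ge0,$$

which gives the bound $\log(3/2)$. For $\sigma=(1+\alpha)^{-1/2}\le e^{-R_1/2}$ we have $1-\theta=2\sigma/(1+\sigma)$, which gives the other bound.

*Corner point:* If $R_1=\log(1+P_1)$, then $\beta=0$ and $x=0$, so $v_U=0$ by (9). In that case $Q_2(v)=(A_0+P_2\chi(\lambda))|v_2|^2$, and (9) gives

$$e^{R_2}\le\max\{(1+\sigma)A_0,\ A_0+P_2\chi(\lambda)\}.$$

Letting $\sigma\to0$ and using $R_1+R_2\le\log\Sigma_2$ shows that $R_2$ is at most (8). Lemma 2 attains (8) with $v_U=0$ and $(z,v_2)$ equal to $(A_0,0)$ or $(0,1)$, since both choices have $L=1$. ∎

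**Remark 2.** As in [1], the whole gap is charged to $R_1$. The gap per real dimension drops from $0.5$ to less than $0.293$ bit/sec/Hz. It also tends to zero as $R_1\to\infty$, uniformly in $a,b,P_1,P_2$.

### B. Exact Capacity

**Theorem 3.** *Let $0\le a\le1/b$. Then $\mathcal C=\mathcal G$, and this region consists of the nonnegative pairs with*

$$R_1\le\log\frac{\Sigma_1}{A_1},\qquad R_1+R_2\le\log\frac{\Sigma_1A_2}{A_1},\qquad R_1+R_2\le\log\Sigma_2 \tag{10}$$

*for some $\beta\in[0,\sqrt{P_1}]$ and $w\in[0,c_1/(1+\alpha)]$, where $A_j=1+\alpha w^2+(c_j-b_j\alpha w)^2$.*

*Proof:*

*Achievability:* Use (4) with $V=\emptyset$, $(t_1,t_2)=(\beta,\sqrt{P_2})$ and $\kappa=\alpha w$. If $\alpha=0$, take $U=\emptyset$.

*Converse:* Take $\beta\in\mathbb C$ from Th. 1. If $\alpha=0$, then $R_1=0$ and (10) holds with $\beta$ replaced by $\sqrt{P_1}$. So let $\alpha>0$.

Put $d=(1-ab)\sqrt{P_2}\ge0$, so that $h=bg+(0,d)$. Choose $M=g^*g$ and $\ell=\sqrt{1-t}\,g$ with $t\in[0,1]$. Write $c=|c_1|$, $x=|gv|$ and $y=|v_2|$. Since $|v_1|\ge|x-cy|$, Th. 1 gives

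$$(x-cy)^2/\alpha+x^2+y^2\le1, \tag{11a}$$
$$e^{R_1+R_2}\le\Sigma_1\big(1+(bx+dy)^2-x^2\big), \tag{11b}$$
$$e^{R_1}\le\Sigma_1\,\frac{(1+\alpha t)(1-(1-t)x^2)}{1+t(\alpha+c^2)}\quad\text{for all }t\in[0,1]. \tag{11c}$$

For nonnegative $\alpha',w,u$ define

$$F_0=1+\alpha'+(u+\alpha'w)^2,\quad F_1=1+\alpha'w^2+u^2,\quad F_2=1+\alpha'w^2+(bu+d)^2 .$$

We claim that some $\alpha'\in[0,\alpha]$ and $0\le w\le u$ satisfy

$$F_0=\Sigma_1,\qquad e^{R_1}\le F_0/F_1,\qquad x\le u/\sqrt{F_1},\qquad y\le1/\sqrt{F_1}. \tag{12}$$

First consider $\alpha'=\alpha$ and $u=c-\alpha w$, for which $F_0=\Sigma_1$. As $w$ decreases from $c/(1+\alpha)$ to $0$, the ratio $u/\sqrt{F_1}$ moves continuously from some value $x_c$ to $x_0=c/\sqrt{1+c^2}$.

*Case $x\le x_c$.* Take $w=u=c/(1+\alpha)$. Minimizing the left side of (11a) over $x$ gives $y^2F_1\le1$. With $t=1$, (11c) gives $e^{R_1}\le1+\alpha=F_0/F_1$.

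*Case $x_c<x\le x_0$.* Choose $w$ so that $x=u/\sqrt{F_1}$. The left side of (11a) is convex in $y$. At $y_0=1/\sqrt{F_1}$ it equals $1$ and has derivative $2y_0(1+cw)>0$, so $y\le y_0$. Now take $t=w/u$. Then $c=u(1+\alpha t)$, and therefore

$$1+t(\alpha+c^2)=(1+\alpha t)\big(F_1-(1-t)u^2\big).$$

Thus (11c) reads $e^{R_1}\le\Sigma_1/F_1$.

*Case $x>x_0$.* By (11a), $x<1$. Take $w=0$ and $u=x/\sqrt{1-x^2}>c$, so that $F_1=1/(1-x^2)$. Then (11a) gives $y\le1/\sqrt{F_1}$, and (11c) with $t=0$ gives $e^{R_1}\le\Sigma_1/F_1$. Since $R_1\ge0$, the number $\alpha'=\alpha+c^2-u^2$ lies in $[0,\alpha]$, and it gives $F_0=\Sigma_1$.

This proves (12). The right side of (11b) is nondecreasing in $x$ and $y$, so also $e^{R_1+R_2}\le F_0F_2/F_1$.

Now put $\beta'=\sqrt{P_1-\alpha'}\ge|\beta|$ and $c'=\beta'+a\sqrt{P_2}$. Because $a\ge0$, replacing $\beta$ by $\beta'$ decreases neither $\Sigma_1$ nor $\Sigma_2$. In particular $u+\alpha'w\le c'$. Increase $u$ and $w$ by the same amount until $u+\alpha'w=c'$. This does not decrease $F_2$, and it does not decrease

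$$F_0/F_1=1+\alpha'-\alpha'(u-w)^2/F_1 .$$

At the end, $F_0,F_1,F_2$ are the quantities $\Sigma_1,A_1,A_2$ of the pair $(\beta',w)$, and $w\le u$ means $w\le c'/(1+\alpha')$. Hence (10) holds. ∎

**Remark 3.** The endpoints $a=0$ and $a=1/b$ are the S-channel and the degraded channel. The parameter $w$ interpolates between no pre-coding and Costa's pre-coding, as in the partial pre-cancellation schemes of [2].

## V. GAUSSIAN SIGNALING IS NOT ALWAYS OPTIMAL

Th. 2 and Th. 3 suggest that $\mathcal C=\mathcal G$ for all parameters. This is false.

**Theorem 4.** *Suppose $\chi(\lambda)<0$ for some $\lambda\in(0,1)$. Then there are powers $P_1,P_2$ for which $\mathcal G\subsetneq\mathcal C$.*

The hypothesis holds for every real $a>1/b$, by taking $\lambda=1/(ab)$. It also holds for every complex $a$ with $|a|>1$, by taking $\lambda$ small. With Th. 3 we obtain the following.

**Corollary 1.** *For $b>1$ and real $a\ge0$, we have $\mathcal C=\mathcal G$ at all powers if and only if $ab\le1$.*

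*Proof of Theorem 4:* We locate an optimal Gaussian scheme near a point where pre-coding and decoding the interference perform equally well. We then improve it with a binary auxiliary variable.

The hypothesis implies $a\ne0$ and $ab\ne1$. So $\chi$ is a strictly convex quadratic with $\chi(1)>0$, and it has a root $\lambda_0\in(0,1)$ with $\chi'(\lambda_0)>0$. Put $\alpha_0=\lambda_0/(1-\lambda_0)$, and fix $p_0>0$ with

$$(|a|^2-1)p_0<(b^2-1)\alpha_0. \tag{13}$$

Let $\Lambda=|a|^2/(1+\alpha_0+|a|^2p_0)$, so that $\log(1+\alpha_0+|a|^2p)-\Lambda p$ has its unique maximum at $p=p_0$. For large $\mu$, put $\epsilon=\mu^{-3/4}$ and $\hat\alpha=\alpha_0+\epsilon$, and consider

$$J=\mu r+s-\frac{\mu}{1+\hat\alpha}\mathbb E|X_1|^2-\Lambda\,\mathbb E|X_2|^2 .$$

All limits are as $\mu\to\infty$, and $C$ denotes positive constants independent of $\mu$.

*Step 1: a Gaussian maximizer exists.* Let $K_0\succeq K_1\succeq K_2\succeq0$ be the covariances of $(X_1,X_2)$ given nothing, given $V$, and given $(V,U)$. Every such triple occurs for some Gaussian distribution. With $g_0=(1,a)$ and $h_0=(b,1)$,

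$$e^r=\frac{1+g_0K_1g_0^*}{1+g_0K_2g_0^*}\cdot\frac{(K_2)_{22}}{(K_1)_{22}},\qquad e^s=(1+g_0K_0g_0^*)\,\frac{1+h_0K_2h_0^*}{1+g_0K_2g_0^*},$$

where $0/0=1$. Thus $J$ is upper semicontinuous in the triple.

Let $\alpha=\mathrm{Var}[X_1|X_2,V]$ and $\psi(x)=\log(1+x)-x/(1+\hat\alpha)$. Then

$$J=\mu\psi(\hat\alpha)+s-\Lambda\,\mathbb E|X_2|^2-\mu\Theta,$$
$$\Theta=[\log(1+\alpha)-r]+\frac{\mathbb E|X_1|^2-\alpha}{1+\hat\alpha}+[\psi(\hat\alpha)-\psi(\alpha)] .$$

All three terms of $\Theta$ are nonnegative, the first because $r\le I(X_1;Y_1|X_2,V)$. Moreover $\Theta\ge\psi(\hat\alpha)-\psi(\mathbb E|X_1|^2)$, which grows linearly in $\mathbb E|X_1|^2$, while $s$ grows at most logarithmically in the powers.

The choice $X_2=0$, $U=X_1\sim\mathcal N_{\mathbb C}(0,\hat\alpha)$ gives $J\ge\mu\psi(\hat\alpha)$. Hence $J$ has a Gaussian maximizer. Its powers are bounded uniformly in $\mu$, it has $\Theta=O(1/\mu)$, and therefore $\alpha\to\alpha_0$.

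*Step 2: the maximizer has the form (4).* For large $\mu$, $J$ is strictly decreasing in $(K_2)_{11}$ on the bounded set just found. If $(K_1)_{22}=0$, this forces $K_2=0$, which is (4) with $t_1=t_2=\kappa=0$.

Otherwise $K_1\succ0$ and $(K_2)_{22}>0$. The matrix $K_2$ is singular, since we could otherwise lower $(K_2)_{11}$. The matrix $K_1-K_2$ is singular too, since we could otherwise raise $J$ by adding to $K_2$ a small multiple of $zz^*$ with $z=(-a,1)^{\mathsf T}$.

Write $(X_1,X_2)-\mathbb E[(X_1,X_2)|V]=(N+t_1T,t_2T)$ with $t_2\ne0$. In the coordinates $(N,T)$ we have $K_1=\mathrm{diag}(\alpha,1)$, and $K_2$ has rank one with range spanned by some $(-\kappa,1)^{\mathsf T}$. Singularity of $K_1-K_2$ fixes the scale of $K_2$. So $K_2$ is the conditional covariance given $U=N+\kappa T$, and the triple is realized by (4).

*Step 3: location of the maximizer.* Put $\lambda=\alpha/(1+\alpha)$, $\delta=\kappa-\lambda c_1$ and $A_0=1+|c_1|^2/(1+\alpha)$. Then $A_1=A_0+|\delta|^2/\lambda$, and the first term of $\Theta$ is $\log(A_1/A_0)$. Hence $\Theta\ge\eta^2/C$, where

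$$\eta^2=|\delta|^2+|t_1|^2+\mathbb E|V_1|^2+(\alpha-\hat\alpha)^2 .$$

A scheme with $\eta=0$, $\mathbb E|X_2|^2=p$ and $|t_2|^2=y\le p$ has $\Theta=0$. By (5), its value of $s$ is

$$s_0(p,y)=\log(1+\hat\alpha+|a|^2p)+\log\left(1+\frac{y\hat\chi}{1+|a|^2y/(1+\hat\alpha)}\right),$$

where $\hat\chi=\chi(\hat\alpha/(1+\hat\alpha))$ satisfies $\epsilon/C\le\hat\chi\le C\epsilon$.

Now let $(p,y)$ be the values of the maximizer. Formula (5) is Lipschitz in the parameters, so $s\le s_0(p,y)+C\eta$. Maximality gives, for all $0\le y'\le p'$,

$$s_0(p',y')-\Lambda p'\le s_0(p,y)-\Lambda p+C\eta-\mu\eta^2/C .$$

We use this three times. The choice $(p',y')=(p,y)$ gives $\eta=O(1/\mu)$. The choice $(p_0,0)$ gives $p\to p_0$. The choice $(p,p)$ gives $\epsilon(p-y)=O(1/\mu)$, so $y\to p_0$. In particular,

$$t_2\ne0,\qquad |c_1|^2\to|a|^2p_0>0,\qquad A_2=A_0+O(\epsilon). \tag{14}$$

The function $J$ depends on $\kappa$ through $\log A_2-(1+\mu)\log A_1$. Stationarity in $\kappa$ therefore gives

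$$\frac{(1+\mu)\delta}{\lambda A_1}=\frac{\kappa/\alpha-b(c_2-b\kappa)}{A_2}.$$

Since $\chi(\lambda_0)=0$, both $|\kappa/\alpha|$ and $|c_2-b\kappa|$ tend to $(1-\lambda_0)|a|\sqrt{p_0}>0$. As $b>1$, it follows that

$$1/(C\mu)\le|\delta|\le C/\mu. \tag{15}$$

*Step 4: a non-Gaussian improvement.* Let $G$ be a bounded real function of $(U,T)$ with mean zero. Given all other variables, let $B=\pm1$ with probabilities $(1\pm\theta G)/2$, where $\theta$ is small. Replace $V$ by $(V,B)$. The inputs are unchanged, and by the chain rule the new values $r',s'$ satisfy

$$r'-r=I(B;U,Y_1|V)-I(B;Y_1|V)-I(B;U,T|V)+I(B;T|V),$$
$$s'-s=I(B;U,Y_1|V)-I(B;U,Y_2|V).$$

For each argument $F$ that appears here, $I(B;F|V)=\frac{\theta^2}{2}\mathbb E\big[\mathbb E[G|F,V]^2\big]+O(\theta^4)$. So the coefficient of $\theta^2$ in $\mu(r'-r)+(s'-s)$ is a quadratic form in $G$ that is continuous on $L^2$. Bounded mean-zero functions are dense among mean-zero functions, so it suffices to find one mean-zero $G\in L^2$ at which this form is positive.

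Let $\Sigma=1+\alpha+|c_1|^2$ and $\hat Y=(N+c_1T+Z_1)/\sqrt\Sigma$. Put $\gamma=(\alpha+\kappa\overline{c_1})/\sqrt\Sigma$, which is nonzero for large $\mu$, and $\tilde U=U/\gamma$. Then

$$\mathbb E[\tilde U|\hat Y]=\hat Y,\qquad \mathbb E[T|\hat Y]=\rho\hat Y,\qquad \mathbb E[\tilde U|T]=\omega T,$$

with $\rho=\overline{c_1}/\sqrt\Sigma$ and $\omega=\kappa/\gamma$. Note that $|\rho|^2=1-1/A_0$.

Take $G=\mathrm{Re}\,H$ with $H=T^k+\xi\tilde U^k$. For jointly circularly symmetric Gaussians we have $\mathbb E[S^k|F]=\mathbb E[S|F]^k$ and $\mathbb E[S^k\overline{S'}^{\,k}]=k!\,\mathbb E[S\overline{S'}]^k$. Put $n(F)=\mathbb E|\mathbb E[H|F,V]|^2/k!$. By circular symmetry, $\mathbb E\big[\mathbb E[G|F,V]^2\big]=k!\,n(F)/2$. With $m=|\xi|^2\mathrm{Var}[\tilde U]^k+2\mathrm{Re}(\xi\omega^k)$,

$$n(U,T)=1+m,\qquad n(U,Y_j)=(1-1/A_j)^k+m,$$
$$n(T)=|1+\xi\omega^k|^2,\qquad n(Y_1)=|\rho^k+\xi|^2 .$$

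Choose $\bar\xi=\omega^k-\bar\rho^{\,k}$. Since $A_1\ge A_0$,

$$n(U,Y_1)-n(Y_1)-n(U,T)+n(T)\ge2\mathrm{Re}\big(\xi(\omega^k-\bar\rho^{\,k})\big)-|\xi|^2=|\xi|^2 .$$

The quadratic form is therefore at least a positive multiple of

$$\mu\,|\omega^k-\bar\rho^{\,k}|^2-(1-1/A_2)^k. \tag{16}$$

Take $k=\lceil1/\epsilon\rceil$, so that $k/\mu\to0$. A direct computation gives

$$\frac{\omega}{\bar\rho}=1+\frac{(1+\alpha)\delta}{c_1(\alpha+\kappa\overline{c_1})}.$$

By (14) and (15), $|\omega^k-\bar\rho^{\,k}|\ge|\rho|^kk/(C\mu)$. By (14), $(1-1/A_2)^k\le C|\rho|^{2k}$. So (16) is at least $|\rho|^{2k}(\sqrt\mu/C-C)$, which is positive for large $\mu$.

*Step 5: conclusion.* In the limit,

$$r\to\log(1+\alpha_0),\qquad s\to\log(1+\alpha_0+|a|^2p_0),\qquad I(X_1,X_2;Y_2|V)\to\log(1+b^2\alpha_0+p_0).$$

By (13), $0<r<s<I(X_1,X_2;Y_2|V)$ for large $\mu$. Fix such a $\mu$, large enough for Step 4, and let $P_1,P_2$ be the powers of the maximizer.

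Apply (3a), (3b) and the maximality of $J$ to each value of the time-sharing variable, and average. This shows that every pair in $\mathcal G$ satisfies

$$(1+\mu)R_1+R_2\le\mu r+s .$$

For small $\theta>0$, the perturbed scheme has $\mu r'+s'>\mu r+s$ and $0<r'<s'<I(X_1,X_2;Y_2|V,B)$. The pair $(r',s'-r')$ then satisfies all of (3). It lies in $\mathcal C$ but not in $\mathcal G$. ∎

**Remark 4.** The proof bounds $\mathcal G$ through (3a) and (3b) only. Both also hold on the full region of [2, Cor. IV.1], the largest known inner bound, with $V=U_{2c}$ and $U=(U_{1c},U_{1pb})$. For (3a), subtract [2, (19b)] from the decoding constraint of receiver 1 conditioned on $U_{2c}$. For (3b), add [2, (19f), (19i)], subtract [2, (19c)], and use $I(S;Y_2|F)-I(S;F'|F)\le I(S;Y_2|F,F')$. Hence Th. 4 also applies to the Gaussian evaluation of that region.

## VI. CONCLUSIONS

Gaussian signaling comes within $\log_2(3/2)$ bit/sec/Hz of the capacity region of every AWGN C-IFC. It is exactly optimal at the largest cognitive rate, and on the whole region when $0\le a\le1/b$. For each real $a>1/b$ it is strictly suboptimal at some powers, so its gap to capacity cannot be zero in general.

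We have not determined the capacity region for general $a$, and we do not claim that the constant $3/2$ is optimal. We also do not improve the multiplicative gap of two in [1] for general parameters. Th. 4 concerns single-letter circularly symmetric Gaussian variables with time sharing, and the gain it exhibits is small. The size of the largest possible gain from non-Gaussian schemes remains open.
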